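\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\mL}{\mathscr L}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title{Simple immersions of smooth spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected reductive group over $\C$. We show that one tangent space decides whether a projective $G$-variety embeds equivariantly in the projective space of a simple $G$-module. We deduce that a smooth projective spherical variety has such an embedding if and only if all its stabilizers are spherically closed and two explicit kinds of rank $1$ subvarieties do not occur. We also prove that on a smooth projective spherical variety every ample line bundle is very ample. These results extend Pezzini's theorems on wonderful varieties.
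\end{abstract}

\maketitle

\section{Introduction}

Spherical varieties are normal varieties (here, over $\C$) on which a connected reductive group $G$ acts so that a Borel subgroup has a dense orbit. Flag varieties, toric varieties and wonderful varieties are examples. A {\em simple immersion} of a $G$-variety is an equivariant closed immersion in $\p(V)$, with $V$ a simple $G$-module. Answering a question of Brion \cite{Br90}, Pezzini proved in \cite{Pe07} that a wonderful variety has a simple immersion exactly when all its stabilizers are self-normalizing. He also proved that ample line bundles on wonderful varieties are very ample.

Spherical orbits in such spaces $\p(V)$ have since been classified by Bravi and Luna \cite{BL11}. Their closures are in general not wonderful, and may fail to be normal. Gandini \cite{Gan11} described the orbits of these closures and, in the strict case, decided when the normalization is bijective. Normality and smoothness were settled for compactifications of adjoint groups by Bravi, Gandini, Maffei and Ruzzi \cite{BGMR11}, and normality was proved for some symmetric and model varieties in \cite{BGM16}.

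Our main theorem (theorem \ref{thm:main}) determines which smooth projective spherical varieties have a simple immersion. In this generality Pezzini's condition is neither necessary nor sufficient. Self-normalizing subgroups must be replaced by spherically closed ones, and two obstructions appear, modelled on $\p^1\times\p^1$ and on a $\mathsf G_2$-variety of dimension $7$. As a consequence we obtain a smoothness criterion for every spherical orbit closure in the projective space of a simple module.

We start from a criterion valid for all projective $G$-varieties (theorem \ref{thm:tangent}): the only local obstruction is a tangent vector which is an eigenvector of a Borel subgroup and is not tangent to the closed orbit. On a wonderful variety such a vector is tangent to a subvariety of rank $1$, but this is false on other smooth spherical varieties. We overcome this by passing to fixed points of tori of codimension two. For wonderful varieties of rank $1$ we use the result of \cite{Pe07}.

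The method also shows that every ample line bundle on a smooth projective spherical variety is very ample, and it finds all the $G$-stable linear systems giving a closed immersion (theorem \ref{thm:veryample}). Besides the wonderful case, very ampleness was known for smooth toric \cite{De70}, horospherical \cite{Pa08} and toroidal symmetric varieties \cite{Ru06}.

Both theorems on spherical varieties are false without smoothness, as we show by examples. For singular varieties theorem \ref{thm:tangent} still applies, but we have no combinatorial form of it.

\section{Definitions}\label{sect:def}

\subsection{Spherical varieties}
We assume that the derived subgroup of $G$ is simply connected. This passes to Levi subgroups, and allows us to linearize every line bundle on a normal $G$-variety. Varieties are irreducible and line bundles are linearized. We fix opposite Borel subgroups $B$, $B_-$ and put $T=B\cap B_-$. We write $\Phi$ for the root system, $S$ for the simple roots, and $e_\alpha,\alpha^\vee,f_\alpha\in\g$ for an $\mathfrak{sl}_2$-triple attached to $\alpha\in S$. The simple module of highest weight $\lambda$ is $V(\lambda)$.

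The closed orbits of a projective $G$-variety correspond to its $B_-$-fixed points. If $y$ is such a point, $S_y\subseteq S$ is the set of simple roots of the Levi subgroup of $G_y$ containing $T$.

Let $X$ be a projective spherical variety with open orbit $G/H$. We use the following standard notions (see \cite{Kn91}, \cite{Lu01}, \cite{Ti11}).
\begin{enumerate}
\item $\Xi$ is the lattice of weights of $B$-eigenvectors in $\C(X)$; its rank is the {\em rank} of $X$. For $\gamma\in\Xi$ we let $\varphi_\gamma$ be a $B$-eigenvector of weight $-\gamma$ (note the sign). It is unique up to a scalar.
\item For a $B$-stable prime divisor $D$, we let $c(D,\gamma)$ be the order of pole of $\varphi_\gamma$ along $D$. If $D$ is not $G$-stable it is a {\em colour}. A simple root {\em moves} $D$ if the corresponding minimal parabolic subgroup does not stabilize $D$. The set $S^p$ of simple roots moving no colour is orthogonal to $\Xi$.
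\item $\Sigma$ is the set of {\em spherical roots}. They are linearly independent primitive elements of $\Xi$. The linear forms $\gamma\mapsto v(\varphi_\gamma)$, for $v$ a $G$-invariant $\Q$-valued valuation of $\C(X)$, are exactly the rational forms which are non-negative on $\Sigma$.
\item $H$ is {\em spherically closed} if $N_GH/H$ acts faithfully on the set of colours. We say that $X$ is {\em rigid} if $H=N_GH$.
\end{enumerate}

We need the following known facts.
\begin{itemize}
\item[(S1)] $X$ has finitely many $B$-orbits. A $G$-orbit closure $X'\neq X$ is spherical, of smaller rank, and its spherical roots lie in $\Q_{\geq0}\Sigma$ (\cite{Ti11}, \cite{GH15}).
\item[(S2)] Distinct spherical roots have non-positive scalar product \cite{Br90}. By the classification in rank $1$ (\cite{Ah83}, \cite[table 1]{Wa96}), for $\sigma\in\Sigma$ and $\alpha\in S$:
\begin{itemize}
\item[(a)] $\pair\sigma\alpha\leq2$ unless $\sigma=2\alpha$, and $\sigma\in\Q\alpha$ only if $\sigma\in\{\alpha,2\alpha\}$;
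\item[(b)] if $\alpha$ is in the support of $\sigma$ then $\pair\sigma\alpha\geq0$, unless $\sigma$ is the sum of the two simple roots of a component $\mathsf G_2$ and $\alpha$ is the short one;
\item[(c)] if $S^p=\emptyset$, then $\sigma$ is a simple root, twice a simple root, the sum of two simple roots, or half the sum of two orthogonal ones.
\end{itemize}
\item[(S3)] (\cite{Lu97}, \cite{Lu01}) If $\alpha\in S\cap\Sigma$, it moves two colours $D^\pm$, and $c(D^+,\cdot)+c(D^-,\cdot)=\alpha^\vee$ on $\Xi$. For $\sigma\in\Sigma$ we then have $c(D^\pm,\sigma)\leq1$, with equality if and only if $\sigma$ is a simple root moving that colour. Any other $\alpha\in S\setminus S^p$ moves one colour $D$; we have $c(D,\cdot)=\frac12\alpha^\vee$ if $2\alpha\in\Sigma$, and $c(D,\cdot)=\alpha^\vee$ otherwise.
\item[(S4)] A spherical subgroup which is the stabilizer of a point of $\p(V)$, with $V$ simple, is spherically closed \cite[2.4.2]{BL11}. If $H$ is spherically closed, then it contains the centre of $G$, and $\Sigma$ is a basis of $\Xi$ \cite[\S7]{Kn96}.
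\end{itemize}

\subsection{Rank $1$ varieties}\label{subsect:rank1}
Let $X$ have rank $1$. If $\Sigma=\emptyset$, then $X$ has two closed orbits and is not rigid. Otherwise $\Sigma=\{\gamma\}$, $\Xi=\Z\gamma$, and $X$ has one closed orbit $Gy$. In this case there is an equivariant birational morphism $\widetilde X\to X$ with $\widetilde X$ {\em wonderful}: it is smooth and projective, and consists of $G/H$ and a homogeneous divisor $Gz$. Here $z$ is fixed by $B_-$ and $S_z=S^p$. The radical of $G$ acts trivially on $\widetilde X$. The group $N_GH/H$ has finite order $k$, and $G/N_GH$ has spherical root $k\gamma$.

\begin{prop}[Pezzini \cite{Pe07}]\label{prop:pezzini}
A wonderful variety of rank $1$ has a simple immersion if and only if it is rigid.
\end{prop}

\begin{definition}
A projective spherical variety of rank $1$ with spherical root $\gamma$ is {\em of type $\mathsf A_1$} if $\gamma\in S$. It is {\em of type $\mathsf G_2$} if $\gamma=\alpha_1+\alpha_2$, where $\alpha_1$ and $\alpha_2$ are the short and the long simple root of a component $\mathsf G_2$ of $\Phi$, and moreover $\alpha_1\in S_y$.
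\end{definition}

A variety of type $\mathsf A_1$ is not rigid, because $\widetilde X$ is then a parabolic induction of the $SL_2$-variety $\p^1\times\p^1$.

We also note that a projective spherical variety with several closed orbits contains a rank $1$ orbit closure with two closed orbits. Indeed, the maximal cones of its coloured fan subdivide the valuation cone, and a wall between two of the pieces gives such an orbit.

\subsection{Line bundles}\label{subsect:linebundles}
Let $\mL$ be an ample line bundle on a projective spherical variety $X$. Its {\em moment polytope} $\Pi(X)$ is the closure of the set of all $\lambda/n$ with $V(\lambda)\subseteq\Gamma(X,\mL^n)$; it is convex. For a $B_-$-fixed point $y$, let $\lambda_y$ be the weight of $T$ on the fibre of $\mL$ at $y$. It is dominant, and $\pair{\lambda_y}\alpha=0$ if and only if $\alpha\in S_y$.

By \cite{Br89}, $\mL$ is generated by global sections, and $\Gamma(X,\mL)$ is multiplicity free with set of highest weights
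\begin{equation}\label{formula:sections}
\Pi(X)\cap(\lambda_y+\Xi).
\end{equation}
Evaluation at $y$ is $B_-$-equivariant, so $V(\lambda_y)$ is the only simple submodule which does not vanish at $y$. Distinct fixed points have distinct weights: for large $n$ the multiplicity free module $\Gamma(X,\mL^n)$ surjects onto the sections over the union of the closed orbits.

Let $X$ be smooth and let $D$ be a $B$-stable prime divisor. The canonical section $s_D$ of $\OO(D)$ is a $B$-eigenvector, and its weight $\omega_D$ satisfies (see \cite[\S30]{Ti11}):
\begin{equation}\label{formula:colourweight}
\pair{\omega_D}\alpha=
\begin{cases}
0&\text{if $\alpha$ does not move $D$,}\\
1&\text{if $\alpha$ moves $D$ and $2\alpha\notin\Sigma$,}\\
2&\text{if $\alpha$ moves $D$ and $2\alpha\in\Sigma$.}
\end{cases}
\end{equation}

\subsection{Local structure}\label{subsect:local}
Put $Y=Gy$ and $P_-=G_y$. Let $P\supseteq B$ be the opposite parabolic subgroup and $L=P\cap P_-$. Let $s$ be a highest weight vector of $V(\lambda_y)\subseteq\Gamma(X,\mL)$. The affine open set $X_y=\{s\neq0\}$ is the complement of the $B$-stable prime divisors not containing $Y$. The {\em monoid} of $X$ at $y$ is
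\[ \Lambda=\{\gamma\in\Xi \;|\; \varphi_\gamma\in\C[X_y]\}; \]
it generates $\Xi$. We recall the following from \cite{BLV86}, \cite{Kn91}, \cite{Ti11}.
\begin{itemize}
\item[(L1)] There is a closed $L$-stable subvariety $M\subseteq X_y$ containing $y$ such that the action gives an isomorphism $R^u(P)\times M\to X_y$. The $L$-module $\C[M]$ is multiplicity free, with highest weight vectors the $\varphi_\gamma$ for $\gamma\in\Lambda$.
\item[(L2)] If $X$ is smooth, then by Luna's slice theorem $M$ is $L$-isomorphic to the normal space $N=T_yX/T_yY$. We identify them so that the differential at $y$ is the natural map. Then $\C[M]$ is factorial, and the $\gamma$ with $\varphi_\gamma$ irreducible form a basis of both $\Lambda$ and $\Xi$.
\item[(L3)] If a rational linear form $\ell$ is non-negative on $\Sigma$ and on $\Lambda$, then the centre of the corresponding valuation is an orbit closure containing $Y$, with monoid $\Lambda\cap\ker\ell$. If $Y$ is the only closed orbit, then $\Lambda\subseteq\Q_{\geq0}\Sigma$.
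\end{itemize}

\section{Simple immersions}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
For a smooth projective spherical $G$-variety $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ has a simple immersion;
\item the stabilizer of every point of $X$ is spherically closed, and no orbit closure of rank $1$ is of type $\mathsf A_1$ or $\mathsf G_2$;
\item the generic stabilizer of $X$ is spherically closed, and every orbit closure of rank $1$ is rigid and not of type $\mathsf G_2$.
\end{enumerate}
If they hold, $X$ has one closed orbit $Gy$, and its simple immersions are the maps given by the linear systems $V(\lambda_y)\subseteq\Gamma(X,\mL)$, where $\mL$ is any ample line bundle.
\end{thm}

The proof is in section \ref{sect:proof}. Two examples show the difference with the wonderful case.

First, let $\mathsf G_2\subset SO_7$ act on the variety of isotropic planes of $\C^7$. There is one $B_-$-fixed point $y$. We have $S_y=\{\alpha_1\}$, and $N$ is a simple $L$-module with weights $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$. So this variety has rank $1$ and type $\mathsf G_2$. All its stabilizers are self-normalizing, but it has no simple immersion.

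Next, let $SO_n$ ($n\geq5$) act on the variety of pairs $(x,l)$, where $x$ is a point of the quadric in $\p^{n-1}$ and $l$ is a line of $\p^{n-1}$ through $x$. There are three orbits: $l$ may be secant, tangent, or contained in the quadric. The generic stabilizer $SO_2\times SO_{n-2}$ has index $2$ in its normalizer. It is spherically closed, since exchanging the two ends of a secant exchanges two colours. The only orbit closure of rank $1$ is a parabolic induction of the rigid $SO_{n-2}$-variety $\p^{n-3}$. So this variety has simple immersions, although it is not rigid.

The theorem rests on a criterion which needs neither smoothness nor sphericity.

\begin{definition}
Let $y$ be a $B_-$-fixed point of a projective $G$-variety $X$. A {\em critical vector} at $y$ is a $B_-$-eigenvector of the Zariski tangent space $T_yX$ which is not in $T_y(Gy)$. Its weight is a {\em critical weight}.
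\end{definition}

\begin{thm}\label{thm:tangent}
Let $X$ be a projective $G$-variety with an ample linearized line bundle $\mL$. Then $X$ has a simple immersion if and only if it has a single $B_-$-fixed point $y$ and no critical vector. In this case, every simple submodule of $\Gamma(X,\mL)$ not vanishing on $Gy$ gives a closed immersion. For a given simple module $V$, there is at most one equivariant closed immersion $X\to\p(V)$.
\end{thm}

\begin{cor}\label{cor:smooth}
Let $V$ be a simple module, let $X_0\subseteq\p(V)$ be the closure of a spherical orbit, and let $X$ be its normalization. Then $X_0$ is smooth if and only if $X$ is smooth and every rank $1$ orbit closure of $X$ is rigid and not of type $\mathsf G_2$.
\end{cor}
\begin{proof}
The generic stabilizer is spherically closed by (S4). The finite map $X\to\p(V)$ is given by a simple module of sections of an ample line bundle. Now apply theorems \ref{thm:main} and \ref{thm:tangent}.
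\end{proof}

These conditions can be read from the combinatorial data of $X$: see \cite{Gag15} for smoothness and \cite{GH15} for the orbits.

\subsection{Critical vectors}
The next lemma adapts an argument of Luna (\cite{Lu02}, see also \cite{Pe07}). Extremal weight vectors in the kernel of a differential are also used in \cite[lemma 1]{BGMR11}.

\begin{lem}\label{lemma:test}
Let $X$ be projective, $W$ a $G$-module and $F\colon X\to\p(W)$ an equivariant morphism. Suppose that $F$ is injective on the set of $B_-$-fixed points, and that at each such point $y$ the map $T_yF$ kills no $B_-$-eigenvector. Then $F$ is a closed immersion.
\end{lem}
\begin{proof}
The kernel of $T_yF$ is $B_-$-stable, hence zero. The set where the differential of $F$ is not injective is closed and $G$-stable. It has no $B_-$-fixed point, so it is empty. Therefore the diagonal is open in $X\times_{\p(W)}X$. Its complement is projective and $G$-stable with no $B_-$-fixed point, so it is empty too. Thus $F$ is proper, injective and unramified.
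\end{proof}

\begin{lem}\label{lemma:PV}
Let $v$ be a lowest weight vector of a simple module $V$. Then every $B_-$-eigenvector of $T_{[v]}\p(V)$ is tangent to $G[v]$, and its weight is a simple root.
\end{lem}
\begin{proof}
Represent it by a weight vector $w\notin\C v$. All the $f_\alpha w$ lie in $\C v$. They are not all zero, because $V$ is simple. So the weights of $w$ and $v$ differ by a simple root $\alpha$, and then $w\in\C e_\alpha v$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tangent}]
The conditions are necessary by lemma \ref{lemma:PV}. Suppose that they hold, and let $V\subseteq\Gamma(X,\mL)$ be a simple submodule not vanishing on $Y=Gy$. Such a $V$ exists after replacing $\mL$ by a power. The base locus of $V$ is $G$-stable and misses $Y$, so it is empty. By the Borel-Weil theorem the morphism $X\to\p(V^*)$ is a closed immersion on $Y$. Every $B_-$-eigenvector of $T_yX$ lies in $T_yY$, so lemma \ref{lemma:test} applies.

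For uniqueness, let $F,F'\colon X\to\p(V(\lambda)^*)$ be equivariant closed immersions, and let $s,s'$ be the pull-backs of a highest weight vector of $V(\lambda)$. Near $y$, the map $F$ has coordinates $x_u=us/s$, where $u$ runs through the monomials in the $f_\alpha$. Likewise $F'$ has coordinates $x'_u=us'/s'$. Since $x_{f_\alpha u}=f_\alpha x_u+x_{f_\alpha}x_u$, it suffices to show that $x_{f_\alpha}=x'_{f_\alpha}$. If $\pair\lambda\alpha=0$, both are zero.

As $F$ is an immersion, the weights of $T_yX$ are non-zero elements of $\N S$, and $\alpha$ occurs at most once. Hence the $T$-eigenspace of weight $-\alpha$ in $\OO_{X,y}$ has dimension at most $1$. It contains $x_{f_\alpha}$ and $x'_{f_\alpha}$, and $e_\alpha$ sends both to the constant $\pair\lambda\alpha$. So they are equal also when this constant is not zero.
\end{proof}

\subsection{Reduction to rank at most $2$}\label{subsect:reduction}
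From now on $X$ is smooth, projective and spherical. We keep the notations of \ref{subsect:local} and write $\lambda=\lambda_y$.

A {\em socle weight} is the weight $\gamma$ of a $B_-$-eigenvector of $N$; critical weights are socle weights. By (L1) and (L2), $N$ is a multiplicity free $L$-module, so $\gamma$ determines the line $C_\gamma\subseteq N=M$ spanned by this eigenvector. The line generates a simple $L$-module $N_\gamma$ of lowest weight $\gamma$. The group $R^u(P_-)$ acts trivially on $N_\gamma$, which is therefore a $P_-$-submodule. The function $\varphi_\gamma$ is linear on $M$ and non-zero on $C_\gamma$. In particular $\gamma$ belongs to the basis of $\Lambda$, and
\begin{equation}\label{formula:detect}
\xi(\varphi_\gamma)\neq0\quad\text{for every critical vector $\xi$ of weight $\gamma$.}
\end{equation}
Fix $x\in C_\gamma\setminus\{y\}$ and define $X^\gamma=\overline{Gx}$.

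\begin{lem}\label{lemma:closures}
Let $X'\supseteq Y$ be an orbit closure with monoid $\Lambda'$, and let $\gamma$ be a socle weight.
\begin{enumerate}
\item $X^\gamma\subseteq X'$ if and only if $\gamma\in\Lambda'$.
\item If $X'\neq Y$, then $\Lambda'$ contains a socle weight. Hence, if $X'$ has rank $1$, it equals $X^\delta$ for some socle weight $\delta$.
\item $X^\gamma$ has rank $1$ if and only if $\g x=\mathfrak px$. In this case its monoid is $\N\gamma$, and $T_yX^\gamma/T_yY=N_\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $X'\cap X_y=R^u(P)\times M'$ with $M'$ closed and $L$-stable. The ideal of $M'$ is the sum of the simple modules generated by the $\varphi_\delta$ with $\delta\in\Lambda\setminus\Lambda'$. The ideal of the cone $LC_\gamma$ is described in the same way, with $\N\gamma$ in place of $\Lambda'$. This gives (1).

If $X'\neq Y$, then $T_yX'/T_yY$ contains a $B_-$-eigenvector, of weight $\delta$ say. Then $\varphi_\delta$ is not zero on $X'$. With (1) and (S1), this gives (2).

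Finally, $X^\gamma$ has rank $1$ if and only if its monoid is $\N\gamma$, that is, $X^\gamma\cap M=LC_\gamma$. This means that $Px$ is dense in $Gx$, and (3) follows.
\end{proof}

Let $K\subseteq N$ be a $P_-$-submodule and $K'$ its $L$-stable complement. Grade $\C[N]$ by giving degree $1$ to $K^*$ and degree $2$ to $(K')^*$. Since $\C[N]$ is multiplicity free, each $\varphi_\delta$ with $\delta\in\Lambda$ is homogeneous in the variables of each simple summand of $N$. Its degree $\ell_K(\delta)$ extends to a linear form $\ell_K\colon\Xi\to\Z$.

\begin{lem}\label{lemma:valuation}
The form $\ell_K$ is non-negative on $\Sigma$.
\end{lem}
\begin{proof}
Let $I$ be the ideal sheaf of $Y$. Then $I/I^2$ is the homogeneous bundle on $Y$ with fibre $N^*$. Its subbundle with fibre $K^\perp$ is $J/I^2$, for a $G$-stable ideal sheaf $J$. Put $I_n=\sum_{a+2b=n}I^aJ^b$. In $\C[X_y]=\C[R^u(P)]\otimes\C[N]$, the ideal $I_n$ is generated by the monomials of degree at least $n$. So this $G$-stable filtration defines a $G$-invariant valuation, whose value on $\varphi_\delta$ is $\ell_K(\delta)$.
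\end{proof}

\begin{lem}\label{lemma:twoorbits}
Suppose that $Y$ is the only closed orbit and that $\Sigma$ is a basis of $\Xi$. Then $X^\gamma$ consists of two orbits, for every socle weight $\gamma$.
\end{lem}
\begin{proof}
By (L3), $\gamma$ is a combination with positive integer coefficients of the elements of a subset $\Sigma'\subseteq\Sigma$. Also by (L3), some orbit closure has monoid $\Lambda\cap\N\Sigma'$, and it contains $X^\gamma$.

Let $X'$ be an orbit closure with $Y\subsetneq X'\subseteq X^\gamma$. Its monoid contains a socle weight $\delta$, and $\delta\in\N\Sigma'$. If $\delta=\gamma$ then $X'=X^\gamma$, as desired. Suppose $\delta\neq\gamma$. Let $\ell_1,\ell_2,\ell_3,\ell_4$ be the restrictions to $\Z\Sigma'$ of the forms $\ell_K$ for $K=N$, $N_\gamma\oplus N_\delta$, $N_\gamma$, $N_\delta$ respectively. Comparing the degrees of the variables, we get
\[ \ell_3+\ell_4=2\ell_1+\ell_2. \]
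The forms $\ell_1,\ell_2,\ell_3$ take the value $1$ on $\gamma$, and non-negative integer values on $\Sigma'$. So each of them is $1$ on one element of $\Sigma'$ and $0$ on the others. Let $\sigma\in\Sigma'$ satisfy $\ell_3(\sigma)=1$. The form $\ell_3$ differs from $\ell_1$ and $\ell_2$, because $\ell_3(\delta)=2$ and $\ell_1(\delta)=\ell_2(\delta)=1$. Hence $\ell_1(\sigma)=\ell_2(\sigma)=0$ and $\ell_4(\sigma)=-1$, contradicting lemma \ref{lemma:valuation}.
\end{proof}

We now pass to fixed points of tori. For standard Levi subgroups this is Luna's localization \cite{Lu97}; we need it for arbitrary ones.

\begin{lem}\label{lemma:fixed}
Let $\gamma$ be a socle weight and $T'$ a subtorus of $\ker\gamma$. Let $G'$ be the centralizer of $T'$, with Borel subgroup $B\cap G'$. Let $Z$ be the connected component of $X^{T'}$ containing $y$.
\begin{enumerate}
\item $Z$ is a smooth projective spherical $G'$-variety, of rank at most $\dim T/T'$. For each $G$-orbit $O$ of $X$, the connected components of $O^{T'}$ are $G'$-orbits.
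\item $\gamma$ is a socle weight of $Z$, and $Z^\gamma=\overline{G'x}\subseteq X^\gamma$. If $\gamma$ is critical for $X$, it is critical for $Z$.
\item A point of $\Pi(Z^\gamma)$ which is dominant for $G$ belongs to $\Pi(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fixed loci of tori in smooth varieties are smooth. At a point $o\in O^{T'}$ we have $T_o(O^{T'})=(\g o)^{T'}=\g'o$, so $G'$-orbits are open in $O^{T'}$. The same argument for $B$-orbits shows that $B\cap G'$ has finitely many orbits in $Z$. The weights of functions on $Z$ are trivial on $T'$. This proves (1).

We have $Z\cap X_y=R^u(P)^{T'}\times M^{T'}$. So $M^{T'}$, which contains $C_\gamma$, can be taken as the slice of $Z$. Moreover $T_yZ=(T_yX)^{T'}$, and (2) follows.

For (3), choose a maximal compact subgroup $G_c$ of $G$ containing that of $T$. Let $\mu\colon X\to\g_c^*$ be a moment map for $\mL$, obtained from a projective embedding by a power of $\mL$. With the appropriate normalization, $\Pi(X)$ is the intersection of $\mu(X)$ with the dominant chamber (a theorem of Mumford, see \cite{Br87}). By equivariance $\mu(Z^\gamma)$ is fixed by $T'\cap G_c$, so it lies in the subspace $(\g'\cap\g_c)^*$. Therefore $\mu|_{Z^\gamma}$ is the moment map of the $G'$-variety $Z^\gamma$, and $\Pi(Z^\gamma)\subseteq\mu(Z^\gamma)\subseteq\mu(X)$.
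\end{proof}

\begin{lem}\label{lemma:reduction}
Suppose that $X^\gamma$ has rank greater than $1$. Then $T'$ can be chosen of codimension $2$ in $T$ and such that $Z^\gamma=Z$ has rank $2$.
\end{lem}
\begin{proof}
By lemma \ref{lemma:closures} there is a root $\delta$ with $\g_\delta x\not\subseteq\mathfrak px$. Take $T'=(\ker\gamma\cap\ker\delta)^\circ$. Then $\g_\delta\subseteq\g'$, so $\g'x\neq(\mathfrak p\cap\g')x$. By the same lemma $Z^\gamma$ has rank at least $2$. We conclude by lemma \ref{lemma:fixed} and (S1).
\end{proof}

\section{Varieties of rank $1$ and $2$}\label{sect:lowrank}

\subsection{Rank $1$}

\begin{prop}\label{prop:rank1}
Let $\gamma$ be a socle weight such that $X^\gamma$ has rank $1$.
\begin{enumerate}
\item Suppose that $X^\gamma$ has a spherical root. Then this root is $\gamma$. Moreover, $\gamma$ is critical if and only if $X^\gamma$ is either not rigid or of type $\mathsf G_2$.
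\item If $X^\gamma$ has no spherical root, or if $\gamma$ is critical, then $\lambda-\gamma\in\Pi(X^\gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The monoid of $X^\gamma$ is $\N\gamma$, so the spherical root is $\gamma$ by (L3). Since $T_yX^\gamma$ is the inverse image of $N_\gamma$, it contains all critical vectors of weight $\gamma$. Its weights are positive roots or lie in $\gamma+\N S_y$.

Let $S'$ be the support of $\gamma$. For a $B_-$-module $E$ with weights in $\Q_{\geq0}S$, write $E'$ for the sum of the weight spaces with weights in $\Q S'$. It is a submodule, killed by $f_\alpha$ for $\alpha\notin S'$.

Suppose that $X^\gamma$ is of type $\mathsf G_2$. Then $\alpha_2\notin S_y$, because $\pair\gamma{\alpha_2}>0$. In $T_yX^\gamma$ the weights $\gamma$, $\alpha_2$, $\alpha_1$ have multiplicities $2$, $1$, $0$. Hence some non-zero vector of weight $\gamma$ is killed by all the $f_\alpha$. It is not in $T_yY$, by lemma \ref{lemma:PV}, so it is critical.

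Suppose that $X^\gamma$ is not of type $\mathsf G_2$. For $\alpha\in S_y$ we have $\pair\gamma\alpha\leq0$, so (S2b) gives $\pair\gamma\alpha=0$ for all $\alpha\in S'\cap S_y$. It follows that $(N_\gamma)'=C_\gamma$. Let $\pi\colon\widetilde X\to X^\gamma$ and $z$ be as in \ref{subsect:rank1}. For $\alpha\in S'\cap S_y$, the corresponding minimal parabolic subgroup stabilizes $X^\gamma\cap X_y\cap\{\varphi_\gamma\neq0\}$, which is the open $B$-orbit of $X^\gamma$. Thus $\alpha\in S_z$. As $S_z\subseteq S_y$, we get $S'\cap S_z=S'\cap S_y$.

Therefore $T_z\pi$ maps $(T_z(Gz))'$ isomorphically onto $(T_yY)'$. Since $\varphi_\gamma\circ\pi$ is a local equation of $Gz$, it also maps $(T_z\widetilde X)'$ isomorphically onto $(T_yX^\gamma)'$. So $\gamma$ is critical if and only if $\widetilde X$ has a critical vector. By theorem \ref{thm:tangent} and proposition \ref{prop:pezzini}, this means that $X^\gamma$ is not rigid.

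(2) If $X^\gamma$ has no spherical root, it has a second $B_-$-fixed point $y'$. A highest weight section of weight $\lambda_{y'}$, divided by $s$, is regular on $X^\gamma\cap X_y$. So $\lambda_{y'}=\lambda-d\gamma$ for an integer $d\geq1$, and we conclude by convexity.

Now let $\gamma$ be critical and be the spherical root of $X^\gamma$. We claim that $c(D,\gamma)\leq1$ for all colours $D$ of $X^\gamma$. By (S3), this holds if $\gamma\in S$, and otherwise it suffices to check that $\pair\gamma\alpha\leq1$ for all $\alpha\in S$. This is clear in type $\mathsf G_2$. In the remaining case $X^\gamma$ is not rigid, so $k\gamma$ is the spherical root of another variety for some $k\geq2$. By (S2a), $\gamma\notin S$ implies $k\gamma\notin2S$, and then $k\pair\gamma\alpha\leq2$. The claim follows.

The $B$-stable prime divisors of $X^\gamma$ not containing $Y$ are colours, and $s$ vanishes on them. Hence $s\varphi_\gamma$ is a regular section on the normal variety $X^\gamma$. Its weight is $\lambda-\gamma$.
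\end{proof}

\subsection{Rank $2$}

\begin{prop}\label{prop:rank2}
Suppose that a central torus of $G$, of codimension $2$ in $T$, acts trivially on $X$. Suppose that $X$ has rank $2$, and let $\gamma$ be a critical weight with $X^\gamma=X$. Then:
\begin{enumerate}
\item $\lambda-\gamma$ is dominant;
\item either $X$ has an orbit of rank $1$, or $\Phi$ has type $\mathsf A_2$ and $\gamma\in\Q\Phi\setminus\Z\Phi$.
\end{enumerate}
\end{prop}
\begin{proof}
All roots lie in $\Q\Xi$, so $|S|\leq2$ and $S^p=\emptyset$. By (S2), if $\Sigma$ has two elements then $S=\{\alpha,\beta\}$ and
\begin{equation}\label{formula:pairs}
\Sigma=\{i\alpha,j\beta\}\qquad\text{or}\qquad\Sigma=\{\alpha+\beta,j\beta\},\qquad i,j\in\{1,2\}.
\end{equation}
In the second case $\Phi$ has type $\mathsf B_2$ or $\mathsf G_2$ and $\beta$ is short. In both cases no simple coroot is positive on both spherical roots.

Let $\{\gamma,\gamma'\}$ be the basis of $\Lambda$. Let $D_1$ and $D_2$ be the prime divisors with equations $\varphi_{\gamma'}$ and $\varphi_\gamma$ on $X_y$. If $c(D_1,\cdot)$ were non-positive on $\Sigma$, then (L3) would give an orbit closure with monoid $\N\gamma$, contrary to $X^\gamma=X$. So $D_1$ is a colour, and there is a spherical root
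\[ \sigma_1=k\gamma-m\gamma',\qquad c(D_1,\sigma_1)=m\geq1,\qquad c(D_2,\sigma_1)=-k. \]
For $K=N_\gamma$ we have $\ell_K(\gamma)=1$ and $\ell_K(\gamma')\geq2$. Lemma \ref{lemma:valuation} gives
\begin{equation}\label{formula:k}
k\geq2m.
\end{equation}

We will use the following consequence of (S3). A colour which is positive on $\sigma\in\Sigma$ is moved by some $\delta\in S$ with $\pair\sigma\delta>0$. If $\sigma=j\delta$, its value on $\sigma$ is $j$.

\medskip\noindent
{\bf Case 1: $c(D_2,\cdot)$ is non-positive on $\Sigma$.}
By (L3) there is an orbit closure $X'$ with monoid $\N\gamma'$, so (2) holds. For (1), take $\alpha\in S$ and put $t=\pair\gamma\alpha$, $n=\pair\lambda\alpha$. We must show that $t\leq n$. We may assume $t>0$; then $\alpha\notin S_y$ and $n\geq1$. By \eqref{formula:k},
\begin{equation}\label{formula:estimate}
2t\leq\pair{\gamma'}\alpha+\frac1m\pair{\sigma_1}\alpha.
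\end{equation}
The second summand is at most $2$, by (S2a) and because $m=2$ if $\sigma_1=2\alpha$.

If $X'$ has no spherical root, then $\lambda-\gamma'$ is dominant by lemma \ref{lemma:closures} and proposition \ref{prop:rank1}. So $2t\leq n+2$, which forces $t\leq n$.

Otherwise $\gamma'\in\Q_{\geq0}\Sigma$ by (S1). The form $c(D_2,\cdot)$ is non-positive on $\Sigma$, negative on $\sigma_1$ and zero on $\gamma'$. Hence $\Sigma=\{\sigma_1,\gamma'\}$, and one of the two summands in \eqref{formula:estimate} is non-positive. The first summand is at most $2n$. Indeed it is at most $2$ unless $\gamma'=2\alpha$, and in that case it is $4$ and $n$ is even by \eqref{formula:colourweight}. Thus $2t\leq2n$.

\medskip\noindent
{\bf Case 2: $c(D_2,\cdot)$ is positive on some $\sigma_2\in\Sigma$.}
Then $D_2$ is a colour, $\Sigma=\{\sigma_1,\sigma_2\}$, and
\[ \sigma_2=k'\gamma'-m'\gamma,\qquad c(D_2,\sigma_2)=m'\geq1,\qquad c(D_1,\sigma_2)=-k'. \]
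Here $k'\geq1$, since $\ell_N(\sigma_2)\geq0$.

The second possibility in \eqref{formula:pairs} contradicts \eqref{formula:k}. Indeed, if $\sigma_1=j\beta$, then $m=j$ and $D_2$ is moved by $\alpha$, so that $k=-\pair{j\beta}\alpha=j$. If $\sigma_1=\alpha+\beta$, then $D_2$ is moved by $\beta$, and $\pair{\sigma_1}\beta\geq-1$ gives $k\leq1$ by (S3).

So we may write $\sigma_1=i\alpha$ and $\sigma_2=j\beta$. Then $m=i$, the root $\alpha$ moves $D_1$, and $\beta$ moves $D_2$. Put $p=-\pair\alpha\beta$ and $q=-\pair\beta\alpha$. If $j=2$, then $k=ip/2<2m$. If $j=1$ and $i=2$, then $k'=q/2$, so $q=2$ and $p=1$, and (S3) gives $k\leq2<2m$. Hence $\Sigma=\{\alpha,\beta\}$ and $m=m'=1$. It follows that
\[ \gamma=\frac{k'\alpha+\beta}{kk'-1},\qquad[\Xi:\Z\Phi]=kk'-1. \]
This index divides the index of $\Z\Phi$ in the weight lattice of $\Phi$, which is $3$, $2$, $1$ in types $\mathsf A_2$, $\mathsf B_2$, $\mathsf G_2$.

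Let $E_1$ be the second colour moved by $\alpha$, and $E_2$ the second one moved by $\beta$. Suppose $E_1=E_2$. Then (S3) gives $k=p+1$ and $k'=q+1$, and $p\geq1$ by \eqref{formula:k}. So $kk'-1$ is $3$, $5$, $7$ in the three types. Therefore $\Phi$ has type $\mathsf A_2$, and $\gamma=(2\alpha+\beta)/3$ is the fundamental weight of $\alpha$. As $\alpha\notin S_y$, both (1) and (2) hold.

Suppose $E_1\neq E_2$. We show that this is impossible. Each colour is now moved by only one simple root, and (S3) gives $k\leq p$ and $k'\leq q$. So $p\geq2$ and $q=k'=1$. The condition on the index excludes $k=3$. Thus $k=2$ and $\gamma=\alpha+\beta$, and the values of the colours are:
\[
\begin{array}{c|cccc}
 & D_1 & E_1 & D_2 & E_2\\ \hline
\alpha & 1 & 1 & -2 & 2-p\\
\beta & -1 & 0 & 1 & 1
\end{array}
\]
Consider the rational functions
\[
u=\frac{f_\alpha s_{E_1}}{s_{E_1}},\qquad u'=\frac{f_\alpha s_{D_1}}{s_{D_1}},\qquad
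w=\frac{f_\beta s_{E_2}}{s_{E_2}},\qquad w'=\frac{f_\beta s_{D_2}}{s_{D_2}}.
\]
By \eqref{formula:colourweight}, $e_\alpha$ sends $u,u'$ to $1$ and kills $w,w'$, while $e_\beta$ sends $w,w'$ to $1$ and kills $u,u'$. Each of the four functions has a pole along the corresponding colour and is regular elsewhere. So $a=u'-u$ and $b=w'-w$ are non-zero $B$-eigenvectors, proportional to $\varphi_\alpha$ and $\varphi_\beta$. Up to a scalar, $a$ is the product of the $s_D^{-c(D,\alpha)}$ over all $B$-stable prime divisors $D$. Only $s_{D_2}$ and $s_{E_2}$ are not killed by $f_\beta$, so
\begin{equation}\label{formula:log}
f_\beta a=a\,\big(2w'+(p-2)w\big)=a\,(pw+2b).
\end{equation}
For $h\in\{u,u'\}$ put
\[ R(h)=f_\beta h+p\,f_\alpha w-p\,hw. \]
We have $e_\alpha f_\alpha w=w$ and $e_\beta f_\beta h=ph$. Hence
\[ e_\alpha R(h)=pw-pw=0,\qquad e_\beta R(h)=ph-ph=0. \]
So $R(h)$ is a scalar multiple of $\varphi_\gamma$. Now $R(u')$ has no pole along $E_1$, whereas $c(E_1,\gamma)=1$. Therefore $R(u')=0$, and \eqref{formula:log} gives
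\[ f_\beta u+p\,f_\alpha w-p\,uw=R(u)-R(u')=-f_\beta a+p\,aw=-2ab. \]
The colours $E_1,E_2$ do not meet $X_y$, so $u$ and $w$ are regular at $y$. They vanish there, having non-zero weights. A critical vector $\xi$ of weight $\gamma$ is killed by $f_\alpha$ and $f_\beta$, so it annihilates the left hand side. Thus $\xi(\varphi_\gamma)=0$, which contradicts \eqref{formula:detect}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Assume (1). All stabilizers are spherically closed by (S4). An orbit closure of rank $1$ has the form $X^\gamma$, by lemma \ref{lemma:closures}. If it were of type $\mathsf A_1$ or $\mathsf G_2$, then $\gamma$ would be critical by proposition \ref{prop:rank1}. Theorem \ref{thm:tangent} excludes this, so (2) holds.

Assume (2), and let $G/H'$ be an orbit of rank $1$. It has no simple spherical root, so each simple root moves at most one of its colours. Then $N_GH'$ fixes every colour. As $H'$ is spherically closed, $H'=N_GH'$. This gives (3).

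Assume (3). By \ref{subsect:rank1}, $X$ has only one closed orbit $Y$. By theorem \ref{thm:tangent} it suffices to show that there is no critical weight. Suppose that $\gamma$ is one. A rigid variety of rank $1$ has a spherical root, so by proposition \ref{prop:rank1} the rank of $X^\gamma$ is greater than $1$. Choose $T'$, $G'$ and $Z$ as in lemma \ref{lemma:reduction}. Then $Z=Z^\gamma\subseteq X^\gamma$ has rank $2$, and $\gamma$ is critical for $Z$.

By (S4) and lemma \ref{lemma:twoorbits}, $X^\gamma$ is the union of $Y$ and one other orbit $O$. The set $Z\cap O$ is open in $Z$, hence connected. By lemma \ref{lemma:fixed} it is a single $G'$-orbit, and $Z\cap Y$ is a union of closed $G'$-orbits. So $Z$ has no orbit of rank $1$.

Proposition \ref{prop:rank2} now gives $\gamma\in\Q\Phi'\setminus\Z\Phi'$, where $\Phi'$ is the root system of $G'$. But the centre of $G$ acts trivially on $X$ by (S4), so $\gamma\in\Z\Phi$. Since $G'$ is a Levi subgroup, $\Z\Phi\cap\Q\Phi'=\Z\Phi'$. This contradiction proves (1).

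Finally, a simple immersion is given by a base point free simple submodule of $\Gamma(X,\mL)$, for some ample $\mL$. By \ref{subsect:linebundles} this submodule is $V(\lambda_y)$. By theorem \ref{thm:tangent}, every ample $\mL$ gives a simple immersion in this way. \qed

\begin{remark}
Smoothness cannot be omitted. Let $X$ be the normalization of the closure of $SO_5$ in $\p(\mathrm{End}\,\C^5)$, with the action of $Spin_5\times Spin_5$. The normalization map is bijective \cite{Gan11}, so all stabilizers of $X$ are spherically closed. Every non-zero element of $\Xi$ involves both factors of the group, so condition (2) holds. However the closure is not normal, by \cite[theorem A]{BGMR11}. By theorem \ref{thm:tangent}, $X$ has no simple immersion at all.
\end{remark}

\section{Ample and very ample line bundles}\label{sect:veryample}

\begin{thm}\label{thm:veryample}
Every ample line bundle $\mL$ on a smooth projective spherical variety $X$ is very ample. More precisely, $\Gamma(X,\mL)$ contains the modules
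\[ V(\lambda_y)\quad\text{and}\quad V(\lambda_y-\gamma), \]
where $y$ is any $B_-$-fixed point and $\gamma$ is any critical weight at $y$. A submodule of $\Gamma(X,\mL)$ gives a closed immersion if and only if it contains all of them.
\end{thm}
\begin{proof}
Let $\gamma$ be a critical weight at $y$, and put $\lambda=\lambda_y$. We first show that $\lambda-\gamma$ is dominant. Given $\alpha\in S$, apply lemma \ref{lemma:fixed} with $T'=(\ker\gamma\cap\ker\alpha)^\circ$. If $Z^\gamma$ has rank $1$, then $\lambda-\gamma$ is dominant for $G'$ by proposition \ref{prop:rank1}. Otherwise $Z^\gamma=Z$ has rank $2$, and the same holds by proposition \ref{prop:rank2}. As $\alpha$ is a positive root of $G'$, we get $\pair{\lambda-\gamma}\alpha\geq0$.

Next take $T'=(\ker\gamma)^\circ$. Now $Z^\gamma$ has rank $1$, so $\lambda-\gamma\in\Pi(Z^\gamma)$ by proposition \ref{prop:rank1}. Lemma \ref{lemma:fixed} gives $\lambda-\gamma\in\Pi(X)$. By \eqref{formula:sections}, $\Gamma(X,\mL)$ contains $V(\lambda-\gamma)$, with highest weight vector $s\varphi_\gamma$.

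Let $W\subseteq\Gamma(X,\mL)$ be a submodule. By \ref{subsect:linebundles}, it is base point free if and only if it contains all the $V(\lambda_y)$. Assume this, and let $F\colon X\to\p(W^*)$ be the associated morphism. It embeds each closed orbit $Gy$ in $\p(V(\lambda_y)^*)$. The $\lambda_y$ are distinct, so $F$ is injective on the $B_-$-fixed points.

If $W$ contains $V(\lambda_y-\gamma)$, then $\varphi_\gamma$ is one of the coordinates of $F$ near $y$. By \eqref{formula:detect}, $T_yF$ then kills no critical vector of weight $\gamma$. So, if $W$ contains all the listed modules, $F$ is a closed immersion by lemma \ref{lemma:test}.

Conversely, let $\xi$ be a critical vector of weight $\gamma$ at $y$, and suppose that $W$ does not contain $V(\lambda-\gamma)$. Write $W=V(\lambda)\oplus W_1$. As a $B_-$-module,
\[ T_{F(y)}\p(W^*)=T_{F(y)}\p(V(\lambda)^*)\oplus(W_1^*\otimes\C_\lambda). \]
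The second summand has no $B_-$-eigenvector of weight $\gamma$. So $T_yF(\xi)$ lies in the first one, and by lemma \ref{lemma:PV} it lies in $T_yF(T_yY)$. Since $\xi\notin T_yY$, the map $T_yF$ is not injective.
\end{proof}

If $X$ is wonderful, the socle weights are the spherical roots, and each $X^\gamma$ has rank $1$ and is not of type $\mathsf G_2$. The smallest submodule giving a closed immersion is then the sum of $V(\lambda)$ and of the $V(\lambda-\gamma)$ such that $X^\gamma$ is not rigid.

For any smooth projective $X$ and ample $\mL$, the bundle $\omega_X\otimes\mL^{\dim X+2}$ is ample by Mori's cone theorem. So theorem \ref{thm:veryample} also gives Fujita's very ampleness conjecture for smooth projective spherical varieties.

\begin{remark}
Here smoothness cannot even be weakened to local factoriality. Let $X$ be the double cover of $\p(\mathrm{End}\,\C^4)$ with equation $t^2=\det A$; it is spherical under $SL_4\times SL_4$. In the ring $\C[A,t]/(t^2-\det A)$ the element $t$ is prime, and inverting it gives the ring of $SL_4\times\C^\times$. So the ring is factorial. As $X$ is the quotient of its punctured spectrum by a free action of $\C^\times$, it is locally factorial. The pull-back of $\OO(1)$ is ample, but all its sections come from $\p(\mathrm{End}\,\C^4)$, so it is not very ample.
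\end{remark}

\begin{thebibliography}{BGMR11}

\bibitem[Ah83]{Ah83} D.~N.~Ahiezer, {\em Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. {\bf 1} (1983), 49--78.

\bibitem[BGM16]{BGM16} P.~Bravi, J.~Gandini, A.~Maffei, {\em Projective normality of model varieties and related results}, Represent. Theory {\bf 20} (2016); arXiv:1304.6352.

\bibitem[BGMR11]{BGMR11} P.~Bravi, J.~Gandini, A.~Maffei, A.~Ruzzi, {\em Normality and non-normality of group compactifications in simple projective spaces}, Ann. Inst. Fourier {\bf 61} (2011); arXiv:1005.2478.

\bibitem[BL11]{BL11} P.~Bravi, D.~Luna, {\em An introduction to wonderful varieties with many examples of type $\mathsf F_4$}, J. Algebra {\bf 329} (2011), 4--51.

\bibitem[Br87]{Br87} M.~Brion, {\em Sur l'image de l'application moment}, Lecture Notes in Math. {\bf 1296}, Springer, 1987, 177--192.

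\bibitem[Br89]{Br89} M.~Brion, {\em Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. {\bf 58} (1989), 397--424.

\bibitem[Br90]{Br90} M.~Brion, {\em Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra {\bf 134} (1990), 115--143.

\bibitem[BLV86]{BLV86} M.~Brion, D.~Luna, Th.~Vust, {\em Espaces homog\`enes sph\'eriques}, Invent. Math. {\bf 84} (1986), 617--632.

\bibitem[De70]{De70} M.~Demazure, {\em Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 3} (1970), 507--588.

\bibitem[Gag15]{Gag15} G.~Gagliardi, {\em A combinatorial smoothness criterion for spherical varieties}, Manuscripta Math. {\bf 146} (2015); arXiv:1307.7702.

\bibitem[GH15]{GH15} G.~Gagliardi, J.~Hofscheier, {\em Homogeneous spherical data of orbits in spherical embeddings}, Transform. Groups {\bf 20} (2015); arXiv:1312.2940.

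\bibitem[Gan11]{Gan11} J.~Gandini, {\em Spherical orbit closures in simple projective spaces and their normalizations}, Transform. Groups {\bf 16} (2011); arXiv:0907.1177.

\bibitem[Kn91]{Kn91} F.~Knop, {\em The Luna-Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, 1991, 225--249.

\bibitem[Kn96]{Kn96} F.~Knop, {\em Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. {\bf 9} (1996), 153--174.

\bibitem[Lu97]{Lu97} D.~Luna, {\em Grosses cellules pour les vari\'et\'es sph\'eriques}, Austral. Math. Soc. Lect. Ser. {\bf 9}, Cambridge Univ. Press, 1997, 267--280.

\bibitem[Lu01]{Lu01} D.~Luna, {\em Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. IH\'ES {\bf 94} (2001), 161--226.

\bibitem[Lu02]{Lu02} D.~Luna, {\em Sur les plongements de Demazure}, J. Algebra {\bf 258} (2002), 205--215.

\bibitem[Pa08]{Pa08} B.~Pasquier, {\em Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France {\bf 136} (2008); arXiv:math/0610147.

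\bibitem[Pe07]{Pe07} G.~Pezzini, {\em Simple immersions of wonderful varieties}, Math. Z. {\bf 255} (2007); arXiv:math/0506601.

\bibitem[Ru06]{Ru06} A.~Ruzzi, {\em Normal projectivity of complete symmetric varieties}, arXiv:math/0605435.

\bibitem[Ti11]{Ti11} D.~A.~Timashev, {\em Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. {\bf 138}, Springer, 2011.

\bibitem[Wa96]{Wa96} B.~Wasserman, {\em Wonderful varieties of rank two}, Transform. Groups {\bf 1} (1996), 375--403.

\end{thebibliography}

\end{document}
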